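\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\om}{\omega}
\newcommand{\Mt}{{\widetilde M}}
\newcommand{\Mh}{{\widehat M}}
\newcommand{\Gt}{{\widetilde G}}

\begin{document}

\title[Locally Hamiltonian equations and cyclic coverings]
{Time reversal, cyclic coverings and the number of periodic solutions of
locally Hamiltonian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of H.~V.~L\^e, which bounds the number of
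contractible one-periodic solutions of a nondegenerate locally Hamiltonian
equation from below by the total Novikov Betti number of its Calabi invariant.
On a large cyclic covering we glue the equation to its time reversal. The
result is Hamiltonian, and the theorem follows from the classical homological
Arnold inequality after division by the degree of the covering. Floer--Novikov
homology is not used. Together with the Arnold inequality of
Abouzaid--Blumberg, the same argument gives the bound over every field on every
closed symplectic manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ordinary homology forces a Hamiltonian system on a closed symplectic manifold
to have periodic solutions. For systems that are only locally Hamiltonian, this
role is taken over by Novikov homology. In this paper we show that the second
fact is an elementary consequence of the first.

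Let $(M^{2n},\om)$ be a closed symplectic manifold. For a $1$-form $\alpha$ let
$X_\alpha$ be the vector field with $-\om(X_\alpha,\cdot)=\alpha$, and for a
function $g$ put $X_g:=X_{dg}$. Given a closed $1$-form $\theta$ and a function
$H\in C^\infty(S^1\times M)$, where $S^1=\R/\Z$, we consider the \emph{locally
Hamiltonian equation}
\begin{equation}\label{eq:lham}
\dot x(t)=X_{\theta+dH_t}(x(t)).
\end{equation}
The class $[\theta]\in H^1(M;\R)$ is its \emph{Calabi invariant}, or flux. The
time-one map of any symplectic isotopy starting at the identity is the time-one
map $\varphi_1$ of such an equation \cite[Lemma 2.1]{LO1995}. A one-periodic
solution $x$, or the corresponding fixed point $x(0)$, is \emph{nondegenerate}
if $1$ is not an eigenvalue of $d\varphi_1(x(0))$. The manifold is \emph{weakly
monotone} if $\om(A)\le 0$ for every $A\in\pi_2(M)$ with $3-n\le c_1(A)<0$.

For $\theta=0$ we have the homological Arnold inequality. Following Floer
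\cite{Floer1989}, it was proved for weakly monotone manifolds by Hofer--Salamon
\cite{HS1995} and Ono \cite{Ono1995}; see \cite[\S\S 1, 2.2]{OP2014} for the
formulation over an arbitrary field. Over $\Q$ it was proved for all closed
symplectic manifolds by Fukaya--Ono \cite{FO1999} and Liu--Tian \cite{LT1998}.

\begin{proposition}[\cite{HS1995,Ono1995,FO1999,LT1998}]\label{prop:arnold}
Let $W$ be a closed symplectic manifold and $\F$ a field. Suppose that $\F=\Q$
or that $W$ is weakly monotone. If $G\in C^\infty(S^1\times W)$ and all
one-periodic solutions of $\dot x=X_{G_t}(x)$ are nondegenerate, then at least
$\sum_i\dim H_i(W;\F)$ of them are contractible.
\end{proposition}

To treat $[\theta]\neq0$, L\^e and Ono \cite{LO1995} constructed Floer--Novikov
homology. Under a monotonicity assumption they bounded the number of fixed
points from below by the sum of the Novikov Betti numbers $b_i(M,[\theta];\F)$
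for $\F=\Z_2$. (We recall these numbers in Subsection \ref{subs:betti}.) Ono
\cite{Ono2005} dropped the assumption, working over $\Q$ and replacing the
Novikov Betti numbers of $[\theta]$ by those of a generic class, which may be
smaller. The full result is due to L\^e, and it is the theorem that we reprove.

\begin{theorem}[{Main Theorem, \cite[Theorem 1.3]{Le2015}}]\label{thm:main}
Let $(M,\om)$ be a closed symplectic manifold and $\F$ a field. Suppose that
$\F=\Q$ or that $(M,\om)$ is weakly monotone. If every contractible
one-periodic solution of \eqref{eq:lham} is nondegenerate, then the number of
these solutions is at least $\sum_i b_i(M,[\theta];\F)$.
\end{theorem}

In our proof the hypothesis on $\F$ and $(M,\om)$ serves only to quote
Proposition \ref{prop:arnold}. Abouzaid and Blumberg
\cite[Corollary 1.2]{AB2021} showed that the conclusion of that proposition
holds for every closed $W$ and every field of positive characteristic; see also
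Bai--Xu \cite{BX2022}. Their result therefore gives the following extension,
which was conjectured in \cite[\S 5]{Le2015}.

\begin{corollary}\label{cor:main}
The conclusion of Theorem \ref{thm:main} holds for every closed symplectic
manifold and every field.
\end{corollary}

\begin{remark}\label{rem:compare}
The proof in \cite{Le2015} and the later treatment by L\^e and Ono
\cite{LO2020} (summarized in \cite[\S 2]{ABF2026}) compute the rank of
Floer--Novikov homology. The difficulty there is that the coefficient ring
changes with $[\theta]$. In \cite{Le2015} this is overcome by uniform energy
estimates, complexes over smaller Novikov rings, continuation maps between
different Calabi invariants and a Piunikhin--Salamon--Schwarz isomorphism on a
covering. All of this comes on top of the analysis behind Proposition
\ref{prop:arnold}. We use only the statement of Proposition \ref{prop:arnold},
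which involves no Calabi invariant. It is contained in the case $\theta=0$ of
Theorem \ref{thm:main}, so every proof of the theorem must quote or reprove it.
Our other tools are Sard's theorem and linear algebra.
\end{remark}

The idea is as follows. Suppose that the periods of $\theta$ form an infinite
cyclic group and that \eqref{eq:lham} has $p$ contractible one-periodic
solutions. On the associated cyclic covering $M_d$ of degree $d$ the equation
is still not Hamiltonian, because a local Hamiltonian increases by a fixed
amount from each sheet to the next. The time-reversed equation has the same
periodic solutions, run backwards, and its local Hamiltonian decreases by the
same amount. We use the given equation on one half of $M_d$ and the reversed
equation on the other half. This produces a single-valued Hamiltonian. The two
transition regions can be chosen independently of $d$, so it has at most $dp+C$
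contractible one-periodic solutions. On the other hand, the Betti numbers of
$M_d$ are at least $d$ times the Novikov Betti numbers. Thus
\[
dp+C\ \ge\ \sum_i\dim H_i(M_d;\F)\ \ge\ d\sum_i b_i(M,[\theta];\F),
\]
and we let $d$ tend to infinity.

Several ingredients have predecessors. Farber \cite{Farber2000} derived Novikov
type inequalities for the zeros of a closed $1$-form from Morse type
inequalities on large cyclic coverings. This is the closest earlier argument
known to us, and ours follows the same plan; see also Pajitnov
\cite{Pajitnov1999}. The approximation of a closed form by one with cyclic
period group and the comparison of Betti numbers in Lemma \ref{lem:betti} are
standard in Novikov theory. For critical points one can close up a primitive by
letting it fall steeply within one sheet. A steep Hamiltonian, however, may
have many new periodic solutions, and the purpose of the time reversal is to
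avoid them. This gluing is reminiscent of Arnold's passage from a twist map of
an annulus to a map of a torus made from two annuli
\cite[Appendix 9]{Arnold1989}. We are not aware of an earlier use of it for
Theorem \ref{thm:main}.

Section \ref{sec:pert} collects standard facts on periodic solutions and their
perturbations. In Section \ref{sec:cover} we estimate the Betti numbers of
finite coverings and carry out the gluing. Section \ref{sec:main} contains the
proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}, and Section
\ref{sec:concl} comments on the scope of the method.

\section{Contractible periodic solutions and their perturbations}
\label{sec:pert}

In this section $W$ is a symplectic manifold without boundary, possibly
noncompact. A \emph{system} on $W$ is a smooth family
$\alpha=(\alpha_t)_{t\in S^1}$ of closed $1$-forms such that the flow
$\varphi^\alpha_t$ of $X_{\alpha_t}$, with $\varphi_0^\alpha=\mathrm{Id}$,
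exists for all $t\in\R$. We identify a solution with its initial point and set
\[
\Pp(\alpha):=\{z\in W\mid (\varphi^\alpha_t(z))_{0\le t\le1}
\text{ is a contractible loop}\}.
\]
We call $\alpha$ \emph{c-nondegenerate} if all points of $\Pp(\alpha)$ are
nondegenerate fixed points of $\varphi^\alpha_1$. When $\alpha_t=dK_t$ for a
function $K\in C^\infty(S^1\times W)$, we call $K$ a \emph{Hamiltonian} and
write $\varphi^K_t$ and $\Pp(K)$. The \emph{time reversal} of $K$ is
\[
\overline K_t:=-K_{-t}.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $\pi:W'\to W$ is a covering and $W'$ carries the pulled back
symplectic form, then $\Pp(\pi^*\alpha)=\pi^{-1}(\Pp(\alpha))$. A point of this
set is nondegenerate if and only if its image is.
\item[(b)] $\Pp(\overline K)=\Pp(K)$, with the same nondegenerate points.
\item[(c)] Suppose that two systems $\alpha,\alpha'$ agree on an open subset of
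$W$ containing the path $(\varphi^\alpha_t(z))_{0\le t\le1}$. Then
$z\in\Pp(\alpha)$ if and only if $z\in\Pp(\alpha')$, and in that case $z$ is
nondegenerate for both systems or for neither.
\item[(d)] Suppose that $\alpha^j\to\alpha$ in $C^\infty_{\rm loc}$,
$z_j\in\Pp(\alpha^j)$ and $z_j\to z$. Then $z\in\Pp(\alpha)$, and $z$ is
degenerate if all the $z_j$ are.
\item[(e)] If $\alpha$ is c-nondegenerate, then $\Pp(\alpha)$ has finite
intersection with each compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A path in $W'$ is a contractible loop exactly when its projection is, and
$\pi$ is a local diffeomorphism intertwining the flows.

(b) We have $\varphi^{\overline K}_t=\varphi^K_{-t}$, and
$\varphi^K_{-1}=(\varphi^K_1)^{-1}$ by periodicity. So the time-one map is
inverted and each one-periodic solution is run backwards.

(c) For $0\le t\le 1$ the two flows agree on a neighborhood of $z$.

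(d) The flows converge in $C^\infty_{\rm loc}$, uniformly close loops are
homotopic, and having the eigenvalue $1$ is a closed condition.

(e) The set $\Pp(\alpha)$ is closed by (d), and nondegenerate fixed points are
isolated.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $W$ be closed, let $\alpha$ be c-nondegenerate, and let $\alpha^j\to\alpha$
in $C^\infty$. Then for large $j$ the system $\alpha^j$ is c-nondegenerate and
$\#\Pp(\alpha^j)\le\#\Pp(\alpha)$.
\end{lemma}

\begin{proof}
In a chart around $z\in\Pp(\alpha)$ the map $\varphi^\alpha_1-\mathrm{Id}$ has
an invertible derivative $L$ at $z$. There is an open ball $B_z$ around $z$ on
which, for all large $j$, the derivative of $\varphi_1^{\alpha^j}-\mathrm{Id}$
differs from $L$ by at most $\frac12\|L^{-1}\|^{-1}$. This map is then
injective on $B_z$ and has invertible derivative there. Hence $B_z$ contains at
most one fixed point of $\varphi_1^{\alpha^j}$, and such a point is
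nondegenerate. By Lemma \ref{lem:basic}(d) and the compactness of $W$, the
finitely many balls $B_z$ cover $\Pp(\alpha^j)$ for large $j$.
\end{proof}

\begin{lemma}\label{lem:sard}
Let $K$ be a Hamiltonian on $W$ and let $A\subset W$ be compact. There are a
compact set $B\subset W$ and functions $h^j\in C^\infty(S^1\times W)$,
supported in $S^1\times B$ and tending to $0$ in $C^\infty$, such that all
fixed points of $\varphi_1^{K+h^j}$ in $A$ are nondegenerate.
\end{lemma}

\begin{proof}
Choose compactly supported functions $g_1,\dots,g_m$ on $W$ whose differentials
span $T_z^*W$ at every $z\in A$. For $s\in\R^m$ let $\psi^s_t$ be the flow of
the autonomous Hamiltonian $g^s:=\sum s_ig_i$. Let $\beta:[0,1]\to[0,1]$ be
smooth, equal to $0$ near $0$ and to $1$ near $1$. Put
\[
h^s_t:=\beta'(t)\,g^s\circ(\varphi^K_t)^{-1},\qquad 0\le t\le 1,
\]
and extend it periodically in $t$. The functions $h^s$ depend linearly on $s$
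and are supported in one compact set. For $0\le t\le1$ the flow of $K+h^s$ is
$\varphi^K_t\circ\psi^s_{\beta(t)}$, so its time-one map is
$\Phi(s,\cdot):=\varphi_1^K\circ\psi^s_1$.

For $z\in A$ the vectors $\partial_{s_i}\Phi(0,z)=d\varphi_1^K(X_{g_i}(z))$
span the tangent space. Hence $(s,z)\mapsto(z,\Phi(s,z))\in W\times W$ is a
submersion on $O\times V$ for some open sets $O\ni0$ and $V\supset A$. By the
parametric form of Sard's theorem, for almost every $s\in O$ the map
$z\mapsto(z,\Phi(s,z))$ is transverse to the diagonal on $V$. This says that
the fixed points of $\Phi(s,\cdot)$ in $V$ are nondegenerate. Take a sequence
of such $s$ tending to $0$.
\end{proof}

\begin{remark}\label{rem:arnold}
Proposition \ref{prop:arnold} remains true if $G$ is only c-nondegenerate.
Indeed, apply it to $G+h^j$, with $h^j$ given by Lemma \ref{lem:sard} for
$A=W$, and note that $\#\Pp(G+h^j)\le\#\Pp(G)$ for large $j$ by Lemma
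\ref{lem:stable}.
\end{remark}

\section{Betti numbers and Hamiltonians on finite coverings}\label{sec:cover}

In this section $(M,\om)$ is closed and connected, $\theta$ is a closed
$1$-form on $M$, and $I_\theta:\pi_1(M)\to\R$ is its period homomorphism.
Coverings of $M$ carry the pulled back symplectic form. We prove a lower bound
for the Betti numbers of finite coverings (Lemma \ref{lem:betti}), and then
construct Hamiltonians with few periodic solutions on cyclic coverings
(Proposition \ref{prop:glue}).

\subsection{The Betti numbers of finite coverings}\label{subs:betti}

The group $\Gamma:=\pi_1(M)/\ker I_\theta$ is free abelian of finite rank. Let
$\Mh\to M$ be the corresponding covering. The group ring $\F[\Gamma]$ is a ring
of Laurent polynomials, and we denote its field of fractions by $Q$. Fix a
triangulation of $M$, with $n_i$ simplices of dimension $i$. The simplicial
chain group $C_i:=C_i(\Mh;\F)$ is a free $\F[\Gamma]$-module of rank $n_i$. Let
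$r_i$ be the rank over $Q$ of the boundary map $\partial_i:C_i\to C_{i-1}$.

The Novikov homology of $[\theta]$ over $\F$ is the homology of
$\Lambda\otimes_{\F[\Gamma]}C_*$, where $\Lambda$ is the Novikov completion of
$\F[\Gamma]$ with respect to $I_\theta$; see \cite{Farber2004}. Since
$I_\theta$ is injective on $\Gamma$, the ring $\Lambda$ is a field, and it
contains $Q$. The rank of a matrix is unchanged by a field extension, so the
Betti numbers of the Novikov homology are
\begin{equation}\label{eq:nov}
b_i(M,[\theta];\F)=n_i-r_i-r_{i+1}.
\end{equation}

\begin{lemma}\label{lem:betti}
If $\Gamma'\subset\Gamma$ is a subgroup of finite index $d$, then
\[
\dim H_i(\Mh/\Gamma';\F)\ \ge\ d\cdot b_i(M,[\theta];\F)
\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Let $Q'$ be the field of fractions of $\F[\Gamma']$. The ring $\F[\Gamma]$ is
free of rank $d$ over $\F[\Gamma']$. Its localization
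$Q'\otimes_{\F[\Gamma']}\F[\Gamma]\subset Q$ is an integral domain of dimension
$d$ over $Q'$. It is therefore a field, and so it equals $Q$. Thus, over
$\F[\Gamma']$, the module $C_i$ is free of rank $dn_i$ and the matrix of
$\partial_i$ has rank $dr_i$.

The chain complex of $\Mh/\Gamma'$ is obtained by applying the augmentation
$\F[\Gamma']\to\F$ to the entries of these matrices. A vanishing minor remains
zero, so the ranks do not increase. Hence
$\dim H_i(\Mh/\Gamma';\F)\ge dn_i-dr_i-dr_{i+1}$, and \eqref{eq:nov} gives the
claim.
\end{proof}

\subsection{Gluing an equation to its time reversal}\label{subs:glue}

Assume now that the image of $I_\theta$ is $c\Z$ for some $c>0$. For $d\ge1$
let $M_d\to M$ be the cyclic covering of degree $d$ that corresponds to the
subgroup $I_\theta^{-1}(dc\Z)$ of $\pi_1(M)$.

\begin{proposition}\label{prop:glue}
Suppose that $\theta+dH$ is c-nondegenerate, and let $p:=\#\Pp(\theta+dH)$.
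There is a constant $C$ such that, for every sufficiently large integer $k$,
the manifold $M_{4k}$ carries a c-nondegenerate Hamiltonian $G$ with
\[
\#\Pp(G)\le 4kp+C.
\]
\end{proposition}

\begin{proof}
Let $\pi:\Mt\to M$ be the infinite cyclic covering given by $\ker I_\theta$.
Choose $f:\Mt\to\R$ with $c\,df=\pi^*\theta$, and let $T$ be the generator of
the deck group with $f\circ T=f+1$. Then $M_d=\Mt/\langle T^d\rangle$, and each
set $\{a\le f<a+d\}$ projects bijectively onto $M_d$. Since $M$ is compact, $f$
is proper. In particular, a time-dependent vector field $X$ on $\Mt$ has a
complete flow whenever $df(X)$ is bounded.

The lift of \eqref{eq:lham} to $\Mt$ has the Hamiltonian
$F_t:=cf+H_t\circ\pi$, and
\begin{equation}\label{eq:shift}
F_t\circ T=F_t+c,\qquad \overline F_t\circ T=\overline F_t-c.
\end{equation}
By Lemma \ref{lem:basic}(a),(b), both $F$ and $\overline F$ are
c-nondegenerate, and the set $\Pp(F)=\Pp(\overline F)$ has exactly $p$ points
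in each $\{a\le f<a+1\}$.

\medskip
\underline{Step 1}. \emph{There are a c-nondegenerate Hamiltonian $K$ on $\Mt$
and a number $R>0$ such that}
\begin{equation}\label{eq:K}
\begin{gathered}
K=\overline F\ \text{ on }\{f<-R\},\qquad K=F\ \text{ on }\{f>R\},\\
|df(X_{K_t})|\le R\ \text{ everywhere.}
\end{gathered}
\end{equation}

Let $\rho:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on
$[1,\infty)$, and put
\[
K^0:=\rho(f)\,F+(1-\rho(f))\,\overline F.
\]
The functions $df(X_{F_t})$ and $df(X_{\overline F_t})$ are $T$-invariant and
$\{|f|\le1\}$ is compact. So $|df(X_{K^0_t})|\le D$ for some constant $D$. A
trajectory of $K^0$ starting in $\{|f|>D+1\}$ stays in $\{f>1\}$ or in
$\{f<-1\}$ for $0\le t\le1$. By Lemma \ref{lem:basic}(c),
\begin{equation}\label{eq:deg}
\text{all degenerate points of }\Pp(K^0)\text{ lie in }\{|f|\le D+1\}.
\end{equation}

Take $B$ and $h^j$ from Lemma \ref{lem:sard}, applied to $K^0$ and
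$A=\{|f|\le D+2\}$. We claim that $K^0+h^j$ is c-nondegenerate for some $j$.
Otherwise there is for each $j$ a degenerate point $z_j\in\Pp(K^0+h^j)$, and
necessarily $|f(z_j)|>D+2$. The trajectory of $z_j$ meets $B$, for if it did
not, $z_j$ would be a degenerate point of $\Pp(K^0)$ by Lemma
\ref{lem:basic}(c), contrary to \eqref{eq:deg}. Since $df(X_{K^0_t+h^j_t})$ is
bounded uniformly in $j$, the sequence $f(z_j)$ is bounded. So a subsequence of
$(z_j)$ converges to a point $z$ with $|f(z)|\ge D+2$. By Lemma
\ref{lem:basic}(d), $z$ is a degenerate point of $\Pp(K^0)$, again contrary to
\eqref{eq:deg}.

This proves the claim. For such a $j$ the Hamiltonian $K:=K^0+h^j$ satisfies
\eqref{eq:K} if $R$ is large enough. We fix $K$ and $R$; they do not depend
on $k$.

\medskip
\underline{Step 2}. \emph{Construction of $G$.}

Let $k>2R$ be an integer, and put
\[
S:=T^{2k},\qquad E:=\{-k\le f<k\},\qquad U:=\{|f|<2k-R\}.
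\]
Since $E\subset U$, the open sets $S^jU$, $j\in\Z$, cover $\Mt$. Two distinct
ones meet only if their indices are consecutive. For $z\in U$ define
\begin{equation}\label{eq:G}
\Gt_t(S^jz):=
\begin{cases}
K_t(z)&\text{if $j$ is even},\\
\overline K_t(z)+2kc&\text{if $j$ is odd}.
\end{cases}
\end{equation}
We check that this is consistent. A point of $S^jU\cap S^{j+1}U$ has the form
$S^j(Sz)=S^{j+1}z$, with both $z$ and $Sz$ in $U$. Then $f(z)<-R$ and
$f(Sz)>R$, so \eqref{eq:shift} and \eqref{eq:K} give
\begin{align*}
K_t(Sz)&=F_t(z)+2kc=\overline K_t(z)+2kc,\\
\overline K_t(Sz)+2kc&=\overline F_t(z)=K_t(z).
\end{align*}
These are the required identities for even and for odd $j$, respectively. Thus
$\Gt$ is a smooth function on $S^1\times\Mt$. It is invariant under
$S^2=T^{4k}$, and so it descends to a Hamiltonian $G$ on the closed manifold
$M_{4k}$.

\medskip
\underline{Step 3}. \emph{Counting the periodic solutions of $G$.}

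By \eqref{eq:K}, the function $f$ changes by at most $R$ in unit time along the
trajectories of $K$, and hence also along those of $\overline K$. We use this
twice.

First, a trajectory of $K$ starting in $\{|f|>2R\}$ stays in $\{|f|>R\}$ for
$0\le t\le 1$. By Lemma \ref{lem:basic}(c), the set $\Pp(K)$ coincides with
$\Pp(F)=\Pp(\overline F)$ in the region $\{|f|>2R\}$. Therefore
\begin{equation}\label{eq:count}
\#(\Pp(K)\cap E)\le 2kp+C_0,\qquad C_0:=\#\bigl(\Pp(K)\cap\{|f|\le2R\}\bigr).
\end{equation}
The number $C_0$ is finite by Lemma \ref{lem:basic}(e), and it does not depend
on $k$.

Second, since $k+R<2k-R$, the trajectories of $K$ and of $\overline K$ starting
in $E$ stay in $U$ for $0\le t\le1$. On $U$ we have $\Gt_t=K_t$ and
$\Gt_t\circ S=\overline K_t+2kc$, and $S$ is a symplectomorphism. So Lemma
\ref{lem:basic}(b),(c) gives
\[
\Pp(\Gt)\cap E=\Pp(K)\cap E,\qquad \Pp(\Gt)\cap SE=S(\Pp(K)\cap E),
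\]
and all these points are nondegenerate for $\Gt$. The disjoint union
$E\cup SE=\{-k\le f<3k\}$ projects bijectively onto $M_{4k}$. By Lemma
\ref{lem:basic}(a) and \eqref{eq:count}, the Hamiltonian $G$ is c-nondegenerate
and
\[
\#\Pp(G)=2\,\#(\Pp(K)\cap E)\le 4kp+2C_0. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Both sides of the inequality are additive over components, so we may assume
that $M$ is connected. If $[\theta]=0$, then \eqref{eq:lham} is Hamiltonian,
the numbers \eqref{eq:nov} are the ordinary Betti numbers, and the theorem is
Remark \ref{rem:arnold}. Let $[\theta]\ne0$, let $\Gamma$ and $\Mh$ be
associated with $\theta$ as in Subsection \ref{subs:betti}, and put
$p:=\#\Pp(\theta+dH)$.

Choose closed $1$-forms $\eta_1,\dots,\eta_r$ whose period homomorphisms form a
basis of $\operatorname{Hom}(\Gamma,\Z)$. Then $[\theta]=\sum a_l[\eta_l]$ for
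some real numbers $a_l$, not all zero. Take rational numbers $a_l'$ close to
$a_l$ and put
\[
\theta':=\theta+\sum_l(a_l'-a_l)\,\eta_l .
\]
If the approximation is good enough, then $[\theta']\neq0$, and by Lemma
\ref{lem:stable} the system $\theta'+dH$ is c-nondegenerate with
$\#\Pp(\theta'+dH)\le p$. The homomorphism $I_{\theta'}=\sum a_l'I_{\eta_l}$
factors through $\Gamma$, and its image is $c\Z$ for a rational number $c>0$.
Hence the cyclic covering $M_{4k}$ associated with $\theta'$ is $\Mh/\Gamma'$
for a subgroup $\Gamma'\subset\Gamma$ of index $4k$. So Lemma \ref{lem:betti}
applies to it with the original class $[\theta]$.

A covering induces an isomorphism on $\pi_2$ that preserves the values of $\om$
and $c_1$. Thus $M_{4k}$ is weakly monotone if $M$ is, and Proposition
\ref{prop:arnold} applies to $M_{4k}$ and $\F$. For large $k$, let $G$ be the
Hamiltonian on $M_{4k}$ that Proposition \ref{prop:glue} provides for
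$\theta'+dH$. Lemma \ref{lem:betti}, Remark \ref{rem:arnold} and Proposition
\ref{prop:glue} give, in this order,
\[
4k\sum_i b_i(M,[\theta];\F)\ \le\ \sum_i\dim H_i(M_{4k};\F)\ \le\ \#\Pp(G)
\ \le\ 4kp+C,
\]
with $C$ independent of $k$. Dividing by $4k$ and letting $k\to\infty$, we
obtain $\sum_i b_i(M,[\theta];\F)\le p$. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
The conclusion of Proposition \ref{prop:arnold} holds for every closed $W$ and
every field. In characteristic zero the Betti numbers are those over $\Q$, and
in positive characteristic this is \cite[Corollary 1.2]{AB2021}. With this
input, Remark \ref{rem:arnold} and the proof above apply unchanged.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

1. Proposition \ref{prop:glue} involves no homology, so it transfers any lower
bound from the Hamiltonian case. Let $a(W)$ be the minimum of $\#\Pp(G)$ over
all c-nondegenerate Hamiltonians $G$ on $W$. If $\theta$ has infinite cyclic
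period group and $\theta+dH$ is c-nondegenerate, then
\[
\#\Pp(\theta+dH)\ \ge\ \limsup_{k\to\infty}\frac{a(M_{4k})}{4k}.
\]

2. Our argument counts periodic solutions without computing Floer--Novikov
homology, and the time reversal changes the sign of the Conley--Zehnder index
on half of the covering. Applications that need this homology with its grading,
such as those in \cite{ABF2026}, still rely on the computation of L\^e and Ono.

\end{document}
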